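\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathrm{K}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ip}[2]{\langle #1\mid #2\rangle}

\begin{document}
\title[Hunt's formula on $q$-deformed groups]{L\'evy Processes and Hunt's Formula on $q$-Deformed Compact Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quantum L\'evy processes, Conditionally positive functionals, Triangular representations, L\'evy--Khinchin decomposition, Infinitely divisible states}

\begin{abstract}
The L\'evy processes on the Drinfeld--Jimbo deformation $G_q$, $0<q<1$, of an arbitrary simply connected compact Lie group $G$ are classified. Their generating functionals are put in bijection with triples made of a drift, a covariance on the maximal torus, and a L\'evy measure. The latter is a family of positive matrix-valued measures of finite energy, indexed by the Weyl group.

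The non-Gaussian part of the triangular representation of a generating functional is shown to be given by a unique generalized vector, which grows slowly enough to be truncated. This yields the L\'evy--Khinchin decomposition for the standard and multiparameter deformations of all connected compact Lie groups. It was previously known for $SU_q(N)$ and $U_q(N)$.

It is also proved that every infinitely divisible state on $G_q$ lies on a continuous convolution semigroup.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction. The L\'evy--Khinchin problem for quantum groups}

In 1956 Hunt \cite{Hu} showed that the generator of a L\'evy process on a Lie group is the sum of a drift, a diffusion and a compensated integral against a L\'evy measure. In the non-commutative theory \cite{Sch}, \cite{Fr} the group is replaced by a $*$-bialgebra $A$ with counit $\ve$. The processes then correspond to \emph{generating functionals}, that is, linear maps $l:A\to\mathbb C$ with
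\begin{equation}
l(1)=0,\qquad l(a^*)=\overline{l(a)},\qquad l(a^*a)\ge0\ \text{ if }a\in\fa:=\ker\ve. \label{gen}
\end{equation}
Every such $l$ is the corner of a representation of $A$ by triangular matrices
\begin{equation}
\mathbf j(a)=\begin{bmatrix}\ve(a)&k(a^*)^*&l(a)\\0&j(a)&k(a)\\0&0&\ve(a)\end{bmatrix} \label{tri}
\end{equation}
in a space $\mathbb C\oplus\K\oplus\mathbb C$ with indefinite metric. This is Belavkin's form \cite{Be} of what is also known as the Sch\"urmann triple $(j,k,l)$.

The subspace $\K_0\subseteq\K$ annihilated by $j(\fa)$ carries the Gaussian part $k_0$ of $k$. It always splits off from $j$ and $k$. It need not split off from the corner, because the prescription $l_0(a^*b)=\ip{k_0(a)}{k_0(b)}$, $a,b\in\fa$, may be inconsistent. When it is consistent, $l$ is said to have a \emph{L\'evy--Khinchin decomposition}. The problem of its existence goes back to Sch\"urmann \cite{SchG}. The answer is negative for surface groups \cite{FGT} and for free unitary and orthogonal quantum groups \cite{DFKS}, so a positive answer has to use the structure of the algebra.

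For the deformations $G_q$ of compact Lie groups the first result was that of Sch\"urmann and Skeide \cite{SS}, who found all generating functionals on $SU_q(2)$. Franz, Kula, Lindsay and Skeide \cite{FKLS} obtained the decomposition and a formula of Hunt's type for $SU_q(N)$ and $U_q(N)$, working down the chain $SU_q(N)\supset SU_q(N-1)\supset\cdots$. For general $G$, Franz, Freslon and Skalski \cite{FFS} proved that the Gaussian functionals live on the maximal torus $T$. To our knowledge, the existence of the decomposition and the description of the non-Gaussian part have remained open outside type $A$.

We solve both problems for all types at once. For simply connected $G$, Theorem~\ref{T2} shows that the formula
\begin{equation*}
l(a)=\sum_i\beta_i\,\partial_ia+\frac12\sum_{i,i'}Q_{ii'}\,\partial_i\partial_{i'}a+\nu(a^\circ)
\end{equation*}
is a bijection between generating functionals and triples $(\beta,Q,\nu)$. The derivatives are taken along $T$, and $a^\circ$ is $a$ minus its first-order Taylor polynomial. The L\'evy measure $\nu$ consists of one positive matrix of measures on $T$ for each element of the Weyl group, subject only to an explicit summability condition. A parametrization of this kind appears to be new even for $SU_q(3)$. We also determine which irreducible representations have non-trivial cocycles (Corollary~\ref{C1}), and prove the embedding theorem for infinitely divisible states (Theorem~\ref{T3}).

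Our construction can be phrased in terms of the device by which the Poisson part is separated in \cite{Be}. For $\xi\in\K$ the pseudo-unitary matrix
\begin{equation*}
\mathbf S(\xi)=\begin{bmatrix}1&-\xi^*&-\frac12\|\xi\|^2\\0&I&\xi\\0&0&1\end{bmatrix}
\end{equation*}
conjugates the diagonal representation $\ve\oplus j\oplus\ve$ into (\ref{tri}) with
\begin{equation}
k(a)=(j(a)-\ve(a))\xi,\qquad l(a)=\ip{\xi}{k(a)}. \label{inner}
\end{equation}
A diagonalizable block therefore has a corner of its own. We show that on $G_q$ the non-Gaussian cocycle always has the form (\ref{inner}), with $\xi$ in a space larger than $\K$. The matrix $\mathbf S(\xi)$ then has no meaning, but the conjugations by truncations of $\xi$ converge once a drift is subtracted.

The deduction of the decomposition from an approximation by inner cocycles is the strategy of \cite{SS} and \cite{FKLS}. The sorting of representations by $q$-commuting matrix coefficients is due to Soibelman \cite{So}. The new step is Lemma~\ref{L2}, in which these coefficients produce $\xi$ and control its growth.

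\part{Conditionally positive functionals and generalized vectors}

\section{Introduction}

This part uses no coproduct. We consider a $*$-algebra that becomes commutative when finitely many elements are put equal to zero, each of them commuting with the homogeneous elements up to scalars modulo its predecessors. We first describe all cocycles of such an algebra and then all its generating functionals. The results can be compared with Delorme's theorem on the cohomology of solvable Lie groups \cite{De}.

\section{Triangular representations of algebras with a scaling chain}

Let $A$ be a unital complex $*$-algebra with a $*$-character $\ve$. Put $\fa=\ker\ve$, and let $\fa^p$ be the span of the products of $p$ elements of $\fa$. We assume that a finite set $F\subset\fa$ generates $A$ as a unital algebra, and that $A$ acts by bounded operators in every $*$-representation on a pre-Hilbert space. Representations are unital, and scalar products are linear in the second argument.

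A \emph{cocycle} of a $*$-representation $j$ in a Hilbert space $\K$ is a linear map $k:A\to\K$ with
\begin{equation*}
k(ab)=j(a)k(b)+k(a)\ve(b).
\end{equation*}
If $l$ satisfies (\ref{gen}), the Gelfand--Naimark--Segal construction on $\fa$ gives a pair $(j,k)$ such that $k(A)$ is dense and
\begin{equation}
l(a^*b)=\ip{k(a)}{k(b)},\qquad a,b\in\fa. \label{corner}
\end{equation}
This \emph{canonical pair} is unique up to unitary equivalence. The functional $l$ is \emph{Gaussian} if $l(\fa^3)=0$, which is the same as $j(\fa)=0$.

Suppose that $A=\bigoplus_{\mu\in\Lambda}A_\mu$ is graded by an Abelian group, with $A_\mu^*=A_{-\mu}$. Given homogeneous $x_1,\dots,x_n\in\fa$, we denote by $I_r$ the $*$-ideal generated by $x_1,\dots,x_r$, with $I_0=0$. We call the sequence a \emph{scaling chain} if the following hold.
\begin{enumerate}
\item[(a)] For each $r$ there is a homomorphism $\chi_r:\Lambda\to\mathbb C^\times$ such that
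\begin{equation*}
x_ra-\chi_r(\mu)\,ax_r\in I_{r-1},\qquad a\in A_\mu.
\end{equation*}
\item[(b)] For each $r$ there are $\mu$ and $z\in A_\mu$ with $\ve(z)=1$ and $|\chi_r(\mu)|\ne1$.
\item[(c)] The algebra $A/I_n$ is commutative.
\end{enumerate}
Fix such a chain. If we write (a) for $a^*$ and take adjoints, we see that $x_r^*$ satisfies (a) with $\overline{\chi_r}$. Put
\begin{equation*}
y_r=x_r^*x_r,\quad h_r=-2\ln|\chi_r|\quad(r\le n),\qquad y_{n+1}=\sum_{a\in F}a^*a,\quad h_{n+1}=0,
\end{equation*}
and $I_{n+1}=\fa$. Then for $1\le r\le n+1$
\begin{equation}
y_ra-e^{-h_r(\mu)}ay_r\in I_{r-1},\qquad a\in A_\mu. \label{ycomm}
\end{equation}

For a representation $j$ in $\K$ the subspaces $\K^{(r)}=\{v:j(I_r)v=0\}$ decrease. They are invariant under $j(A)$ and its commutant, so their projections are central in $j(A)''$. We obtain the decomposition into \emph{layers}
\begin{equation*}
\K=\K_0\oplus\K_1\oplus\dots\oplus\K_{n+1},\qquad \K_0=\K^{(n+1)},\quad \K_r=\K^{(r-1)}\ominus\K^{(r)}.
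\end{equation*}
Every cocycle is the sum of cocycles $k_r$ with values in the layers.

\begin{lemma}\label{L1}
For $1\le r\le n+1$ the operator $j(y_r)$ is injective on $\K_r$, and every cocycle with values in $\K_r$ vanishes on $I_{r-1}$.
\end{lemma}

\begin{proof}
We work in $\K_r$, where $j(I_{r-1})=0$. If $r\le n$, then $\ker j(y_r)=\ker j(x_r)$ is invariant under $j(A)$ by (a). The subrepresentation on it annihilates $x_r$ and hence $I_r$, so this kernel is zero. A vector in $\ker j(y_{n+1})$ is annihilated by $F$ and hence by $\fa$, which settles the case $r=n+1$.

Let $k$ be a cocycle in $\K_r$, let $s<r$, and suppose that $k(I_{s-1})=0$. Let $x$ be $x_s$ or $x_s^*$, and let $\chi$ be $\chi_s$ or $\overline{\chi_s}$ accordingly. Since $j(x)=0$ and $\ve(x)=0$, applying $k$ to (a) gives
\begin{equation*}
\ve(a)v=\chi(\mu)j(a)v,\qquad v=k(x),\quad a\in A_\mu.
\end{equation*}
Take $z\in A_\mu$ as in (b) and put $c=\chi(\mu)$. The choices $a=z$ and $a=z^*$ give $j(z)v=c^{-1}v$ and $j(z)^*v=cv$. Thus $\ip{v}{j(z)v}$ equals both $c^{-1}\|v\|^2$ and $\bar c\|v\|^2$. As $|c|\ne1$, we get $v=0$. Then $k(axb)=j(a)k(x)\ve(b)=0$ for all $a,b$, so $k(I_s)=0$.
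\end{proof}

On $\K_r$, $r\ge1$, we can therefore define $N=-\ln j(y_r)$, a self-adjoint operator bounded below. By (\ref{ycomm}), for bounded Borel $f$,
\begin{equation}
f(N)j(a)=j(a)f(N+h_r(\mu)),\qquad a\in A_\mu. \label{shift}
\end{equation}
A \emph{generalized vector} of the layer is an element of the full product
\begin{equation*}
\K_r^-=\prod_{m\in\mathbb Z}1_{[m,m+1)}(N)\K_r\supseteq\K_r,
\end{equation*}
with no growth condition. Locally bounded Borel functions of $N$ act on $\K_r^-$. In particular $j(y_r)=e^{-N}$ is invertible there. By (\ref{shift}) each $j(a)$ is a band matrix with respect to this product, so $j$ extends to $\K_r^-$ and (\ref{shift}) remains valid.

We put $\K^-=\bigoplus_{r\ge1}\K_r^-$ and say that $\xi\in\K^-$ has \emph{finite energy} if $j(a)\xi\in\K$ for all $a\in F$. The elements $a$ for which
\begin{equation*}
k_\xi(a):=j(a)\xi-\ve(a)\xi
\end{equation*}
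belongs to $\K$ form a unital subalgebra. Hence $k_\xi$ is a cocycle $A\to\K$ whenever $\xi$ has finite energy. Finally, we define the truncations
\begin{equation*}
\xi^M=f_M(N)\xi\in\K,\qquad f_M(s)=\min\{1,(1-s/M)_+\},\quad M>0.
\end{equation*}

\begin{lemma}\label{L2}
If $\K_0=0$, then every cocycle $k$ equals $k_\xi$ for a unique $\xi\in\K^-$, and
\begin{equation}
k(a)=\lim_{M\to\infty}(j(a)-\ve(a))\xi^M \label{approx}
\end{equation}
in norm for all $a\in A$.
\end{lemma}

\begin{proof}
It suffices to treat one layer, and we drop its index $r$. Since $\ve(y)=0$, the only candidate is $\xi=j(y)^{-1}k(y)$. By Lemma~\ref{L1}, $k$ annihilates the element in (\ref{ycomm}). For $a\in A_\mu$ this gives
\begin{equation*}
j(y)k(a)+\ve(a)j(y)\xi=e^{-h(\mu)}j(a)j(y)\xi=j(y)j(a)\xi .
\end{equation*}
Cancelling $j(y)$, we obtain $k=k_\xi$.

For $a\in A_\mu$ and $h=h(\mu)$ it follows from (\ref{shift}) that
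\begin{equation*}
(j(a)-\ve(a))\xi^M=f_M(N)k(a)+j(a)\bigl(f_M(N)-f_M(N+h)\bigr)\xi.
\end{equation*}
The first term tends to $k(a)$. The norm of the second is at most
\begin{equation*}
\|j(a)\|\,|h|\,M^{-1}\,\|1_{(-\infty,M+|h|)}(N)\xi\|.
\end{equation*}
In the layer $n+1$ we have $h=0$ and nothing is left to prove. In the other layers we must show that
\begin{equation}
\|1_{(-\infty,M)}(N)\xi\|=o(M). \label{growth}
\end{equation}

Take $z$ as in (b). Passing to $z^*$ if necessary, we may assume that $\delta:=h_r(\deg z)$ is positive. For any generalized vector $\eta$ write $\eta_m=1_{[m\delta,(m+1)\delta)}(N)\eta$. Put $u=k(z)$, $v=k(z^*)$ and $s_m=\|\xi_m\|$. By (\ref{shift}),
\begin{equation*}
j(z)\xi_{m-1}=\xi_m+u_m,\qquad j(z)^*\xi_m=\xi_{m-1}+v_{m-1}.
\end{equation*}
We compute $\ip{\xi_m}{j(z)\xi_{m-1}}$ from each of these equalities and find
\begin{equation*}
s_m^2+\ip{\xi_m}{u_m}=s_{m-1}^2+\ip{v_{m-1}}{\xi_{m-1}}.
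\end{equation*}
Hence $|s_m-s_{m-1}|\le\|u_m\|+\|v_{m-1}\|$. Since $u,v\in\K$, the increments of $s_m$ are square summable. For $m>p\ge0$ the Schwarz inequality gives
\begin{equation*}
s_m\le s_p+\sqrt m\,\Big(\sum_{i>p}|s_i-s_{i-1}|^2\Big)^{1/2},
\end{equation*}
so that $s_m^2=o(m)$. Also $s_m=0$ for all sufficiently negative $m$. Summing $s_m^2$ over $m\le M/\delta$ proves (\ref{growth}).
\end{proof}

\section{The Wiener--Poisson structure of generating functionals}

Fix a linear projection $a\mapsto a^\circ$ of $A$ onto $\fa^2$ that commutes with the involution and has $1^\circ=0$. It plays the part of the compensator in the classical formula.

For $\xi$ of finite energy, let $\K_\xi$ be the closure of $k_\xi(A)$. This subspace is invariant under $j(A)''$. Since the component of $\xi$ in the $r$th layer is $e^Nk_{\xi,r}(y_r)$, its truncations to bounded spectral intervals of $N$ lie in $\K_\xi$. Thus $\xi$ is also a generalized vector of the subrepresentation in $\K_\xi$.

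\begin{theorem}\label{T1}
Suppose that $A$ has a scaling chain. For a linear functional $l$ on $A$ the following conditions are equivalent.
\begin{enumerate}
\item[(i)] $l$ is a generating functional.
\item[(ii)] $l=l_0+l_\xi$, where $l_0$ is a Gaussian generating functional and
\begin{equation}
l_\xi(a)=\lim_{M\to\infty}\ip{\xi^M}{j(a^\circ)\xi^M} \label{lxi}
\end{equation}
for a representation $j$ with $\K_0=0$ and a vector $\xi\in\K^-$ of finite energy.
\end{enumerate}
The limit \textup{(\ref{lxi})} exists for every such pair $(j,\xi)$, and
\begin{equation}
l_\xi(a^*b)=\ip{j(a)\xi}{j(b)\xi},\qquad a,b\in\fa. \label{lform}
\end{equation}
The functional $l$ determines $l_0$ and $l_\xi$, and it determines $(j|_{\K_\xi},\xi)$ up to unitary equivalence.
\end{theorem}

\begin{proof}
(ii) $\Rightarrow$ (i). For $a,b\in\fa$, formula (\ref{approx}) gives
\begin{equation*}
\ip{\xi^M}{j(a^*b)\xi^M}=\ip{j(a)\xi^M}{j(b)\xi^M}\longrightarrow\ip{k_\xi(a)}{k_\xi(b)}.
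\end{equation*}
The products $a^*b$ span $\fa^2$, so the limit (\ref{lxi}) exists and satisfies (\ref{lform}). It is Hermitian and vanishes at $1$. Hence $l_\xi$ and $l_0+l_\xi$ are generating functionals.

(i) $\Rightarrow$ (ii). Let $(j,k)$ be the canonical pair of $l$. By Lemma~\ref{L2}, applied in $\K\ominus\K_0$, we have $k=k_0\oplus k_\xi$. Put $l_0=l-l_\xi$. By (\ref{corner}) and (\ref{lform}), $l_0(a^*b)=\ip{k_0(a)}{k_0(b)}$ for $a,b\in\fa$. Thus $l_0$ is a generating functional, and it is Gaussian because $k_0(\fa^2)=0$.

To prove uniqueness, take any decomposition as in (ii). Let $k_0:A\to\mathrm L$ be the canonical cocycle of $l_0$. The cocycle $k_0\oplus k_\xi$ in $\mathrm L\oplus\K_\xi$ satisfies (\ref{corner}). The closure of its range is an invariant subspace, so it is preserved by the projection onto the zero layer $\mathrm L$. It therefore contains $k_0(A)$ and $k_\xi(A)$, and is the whole space. Consequently $k_0\oplus k_\xi$ is the canonical cocycle of $l$, and $k_\xi$ is its component orthogonal to the zero layer. This determines $\xi$ by Lemma~\ref{L2}, and then $l_\xi$ and $l_0$.
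\end{proof}

\begin{remark}\label{R1}
An arbitrary cocycle $k$ satisfies \textup{(\ref{corner})} for some generating functional if and only if its Gaussian part $k_0$ does. The L\'evy--Khinchin decomposition also holds on every quotient of $A$ by a $*$-ideal contained in $\fa$.
\end{remark}

Indeed, for the first assertion one adds or subtracts $l_\xi$. A cocycle of a quotient is a cocycle of $A$, so its non-Gaussian part satisfies (\ref{approx}). The existence of the decomposition used nothing else.

\part{L\'evy processes and infinitely divisible states on $G_q$}

\section{Introduction}

We now find a scaling chain in the quantized algebra of functions. It is formed by the coefficients in the highest weight column of a single representation. Its non-zero layers are indexed by the Weyl group, and Soibelman's representations turn the generalized vectors into matrices of measures. The last section passes from semigroups to individual infinitely divisible states. For classical compact groups this step is due to Parthasarathy \cite{Pa}, and for finite quantum groups to Zhang \cite{Zh}.

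\section{The scaling chain of a quantized function algebra}

Let $G$ be a connected and simply connected compact Lie group, and let $0<q<1$. We denote by $T$ a maximal torus with unit $e$, by $W$ the Weyl group with unit $1$, and by $P$ the weight lattice. The fundamental weights are $\omega_1,\dots,\omega_d$, and $\rho=\sum\omega_i$. We use the conventions of \cite{NT} for the Hopf $*$-algebra $U_q\mathfrak g$.

The Hopf $*$-algebra $A=\mathbb C[G_q]$ is spanned by the coefficients $c_{u,v}(X)=\ip{u}{Xv}$ of the finite-dimensional unitary $U_q\mathfrak g$-modules with weights in $P$. We have $\ve(c_{u,v})=\ip uv$ and
\begin{equation}
c_{u,v}\,c_{u',v'}=c_{u\otimes u',\,v\otimes v'},\qquad \sum_uc_{u,v}^*\,c_{u,v}=\|v\|^2, \label{unit}
\end{equation}
where $u$ runs over an orthonormal basis. The second identity makes all $*$-representations bounded. The degrees $\deg c_{u,v}=(\wt u,\wt v)$ define a grading by $\Lambda=P\times P$ with $A_\mu^*=A_{-\mu}$. Each $t\in T$ defines a character $a\mapsto a(t)$ by $c_{u,v}(t)=t^{\wt v}\ip uv$.

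Let $V_\lambda$ be the irreducible module with unit highest vector $v_\lambda$. We write
\begin{equation*}
c^\lambda_u=c_{u,v_\lambda}\quad(u\in V_\lambda),\qquad z_\lambda=c^\lambda_{v_\lambda},\qquad z_i=z_{\omega_i}.
\end{equation*}
By (\ref{unit}), $c^{\lambda'}_{u'}c^\lambda_u=c^{\lambda'+\lambda}_{u''}$, where $u''$ is the projection of $u'\otimes u$ onto $V_{\lambda'+\lambda}\subseteq V_{\lambda'}\otimes V_\lambda$. We need two standard facts.
\begin{enumerate}
\item[(Q1)] The products $(c^{\lambda'}_{u'})^*c^\lambda_u$ span $A$ \cite[Ch.~3]{KS}.
\item[(Q2)] For any two modules there is an isomorphism $\sigma:V\otimes V'\to V'\otimes V$ such that, for weight vectors, $\sigma(v\otimes v')$ equals $q^{-(\wt v,\wt v')}v'\otimes v$ plus terms whose factor in $V$ has weight strictly higher than $\wt v$ \cite[Ch.~7]{Ja}.
\end{enumerate}
By (Q1) we may take for $F$ the elements $c^{\omega_i}_u-\ve(c^{\omega_i}_u)$ and their adjoints, where $u$ runs over orthonormal weight bases of the $V_{\omega_i}$ containing $v_{\omega_i}$.

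\begin{lemma}\label{L3}
Let $u_1,\dots,u_n,u_{n+1}=v_\rho$ be an orthonormal weight basis of $V_\rho$, listed in order of non-decreasing height. Then $x_r=c^\rho_{u_r}$, $r\le n$, is a scaling chain. Restriction to $T$ identifies $A/I_n$ with the algebra $\mathbb C[T]$ of trigonometric polynomials, and $I_n\subseteq\fa^3$.
\end{lemma}

\begin{proof}
Apply (Q2) with $V=V_\lambda$. Since $\sigma$ is an intertwiner,
\begin{equation*}
c_{\sigma^*(u'\otimes u),\,v_\lambda\otimes v'}=c_{u'\otimes u,\,\sigma(v_\lambda\otimes v')}=q^{-(\lambda,\wt v')}c_{u',v'}\,c^\lambda_u .
\end{equation*}
The vector $\sigma^*(u'\otimes u)$ equals $q^{-(\wt u,\wt u')}u\otimes u'$ plus terms whose factor in $V_\lambda$ has lower weight. Hence for $a$ of degree $(\mu',\mu'')$
\begin{equation}
c^\lambda_u\,a-q^{(\wt u,\mu')-(\lambda,\mu'')}a\,c^\lambda_u\in\sum_{\wt u''<\wt u}c^\lambda_{u''}A. \label{qcomm}
\end{equation}
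With $\lambda=\rho$ this is condition (a). For (b) take $z=z_\rho$. The exponent is then $(\wt u_r-\rho,\rho)$, which is negative because $\rho-\wt u_r$ is a non-empty sum of simple roots.

If $u\in V_{\omega_i}$ is orthogonal to $v_{\omega_i}$, then each product $c^{\rho-\omega_i}_{u'}c^{\omega_i}_u$ is a linear combination of the $x_r$. Multiplying on the left by $(c^{\rho-\omega_i}_{u'})^*$ and summing over $u'$ gives $c^{\omega_i}_u\in I_n$. So $A/I_n$ is generated by the $z_i$ and $z_i^*$. Modulo $I_n$ these commute by (\ref{qcomm}), and $z_i^*z_i=1$ by (\ref{unit}). We thus have a surjection $\mathbb C[T]\to A/I_n$, $t^{\omega_i}\mapsto z_i$, of which restriction to $T$ is a left inverse. This proves (c) and the second assertion.

Finally, (a) with $a=z_\rho$ gives, for some $c\ne1$,
\begin{equation*}
(1-c)x_r\in c(z_\rho-1)x_r-x_r(z_\rho-1)+I_{r-1}.
\end{equation*}
If $I_{r-1}\subseteq\fa^3$, this shows first that $x_r\in\fa^2$ and then that $x_r\in\fa^3$.
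\end{proof}

\begin{remark}\label{R2}
Theorem~\ref{T1} holds for $G_q$ when $G$ is any connected compact Lie group, and for its multiparameter twists \textup{\cite{LS}}. By Remark~\ref{R1}, the L\'evy--Khinchin decomposition then holds on all their closed quantum subgroups as well.
\end{remark}

Indeed, write $G=\tilde G/Z$, where $\tilde G$ is the product of a simply connected group and a torus, and $Z$ is finite and central. The algebra $\mathbb C[G_q]$ is the $Z$-invariant part of $\mathbb C[\tilde G_q]$. It is spanned by the products in (Q1) with $\lambda-\lambda'$ trivial on $Z$. Insert $1=\sum_u(c^\kappa_u)^*c^\kappa_u$ between the two factors, with $\kappa=(|Z|-1)\lambda$. This shows that $\mathbb C[G_q]$ is generated as a $*$-algebra by the $c^\lambda_u$ with $\lambda$ a dominant weight of $G$.

These weights form a finitely generated monoid. For each generator $\lambda$ in turn, list the $c^\lambda_u$ with $\wt u\ne\lambda$ by height. Conditions (a) and (c) follow from (\ref{qcomm}) as before, and (b) holds with $z=z_\lambda$ because $(\wt u,\lambda)<(\lambda,\lambda)$.

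A twist multiplies the product of elements of degrees $(\mu',\mu'')$ and $(\kappa',\kappa'')$ by $\theta(\mu',\kappa')\theta(\mu'',\kappa'')^{-1}$, where $\theta$ is an alternating unitary bicharacter. This preserves the ideals $I_r$, the moduli $|\chi_r|$ and the second identity in (\ref{unit}). It also preserves the product of $A/I_n$, which lives in the degrees $(\mu,\mu)$.

\section{L\'evy measures and Hunt's formula}

We return to simply connected $G$. For each simple root there is a restriction map $A\to\mathbb C[SU_{q_i}(2)]$, where $q_i$ is a positive power of $q$. Let $\pi_i$ be its composition with the representation
\begin{equation*}
\alpha e_m=(1-q_i^{2m})^{1/2}e_{m-1},\qquad\gamma e_m=q_i^me_m
\end{equation*}
of the standard generators in $\ell^2(\mathbb Z_+)$. Fix a reduced word $w=s_{i_1}\cdots s_{i_\ell}$ for each $w\in W$. The tensor product of $\pi_{i_1},\dots,\pi_{i_\ell}$ and the character $t\in T$ is a representation $\pi_{w,t}$ in $\HH_w=\ell^2(\mathbb Z_+^\ell)$. Each $\pi_{w,t}(a)$ is a band matrix whose entries $\pi_{w,t}(a)_{mm'}$ are trigonometric polynomials in $t$. For $w=1$ it is the number $a(t)$. We use the following results of Soibelman \cite{So}; see also \cite[Ch.~3]{KS} and \cite[\S2]{NT}.
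\begin{enumerate}
\item[(S1)] The $\pi_{w,t}$ are irreducible and pairwise inequivalent, and every irreducible $*$-representation of $A$ is equivalent to one of them.
\item[(S2)] For a weight vector $u\in V_\rho$ we have $\pi_{w,t}(c^\rho_u)=0$ unless $\wt u\ge w\rho$. If $u$ is a unit vector of weight $w\rho$, then $|\pi_{w,t}(c^\rho_u)|e_m=q^{|m|_w}e_m$, where $|m|_w$ is a linear form in $m\in\mathbb Z_+^\ell$ with strictly positive coefficients.
\end{enumerate}

Consider a family $\nu=(\nu_w)_{w\in W}$ of the following kind. The term $\nu_1$ is a positive Borel measure on $T$, possibly infinite, with $\nu_1\{e\}=0$; we regard it as a $1\times1$ matrix. For $w\ne1$, the term $\nu_w=[\nu_w^{mm'}]$ is a matrix of complex Borel measures on $T$, indexed by $\mathbb Z_+^\ell$, whose value on each Borel set is positive semi-definite. For $a,b\in\fa$ put
\begin{equation}
\nu[a,b]=\sum_w\sum_p\bigg(\sum_{m,m'}\int_T\overline{\pi_{w,t}(a)_{pm}}\;\pi_{w,t}(b)_{pm'}\,\nu_w^{mm'}(\mathrm dt)\bigg). \label{energy}
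\end{equation}
The sums in brackets have finitely many terms and are non-negative when $a=b$. We call $\nu$ a \emph{L\'evy measure} if
\begin{equation}
\sum_{a\in F}\nu[a,a]<\infty. \label{levy}
\end{equation}

Introduce angles on $T$ by $t^{\omega_i}=e^{\mathrm i\vartheta_i}$. We write $\partial_ia$ and $\partial_i\partial_{i'}a$ for the derivatives of $a(t)$ in these angles at $t=e$. By Lemma~\ref{L3}, the formula
\begin{equation*}
a^\circ=a-\ve(a)-\sum_i(\partial_ia)\,\frac{z_i-z_i^*}{2\mathrm i}
\end{equation*}
defines a projection onto $\fa^2$ of the kind required in Theorem~\ref{T1}.

\begin{theorem}\label{T2}
For a linear functional $l$ on $\mathbb C[G_q]$ the following conditions are equivalent.
\begin{enumerate}
\item[(i)] The convolution exponentials $\exp_\star(sl)$, $s\ge0$, are states.
\item[(ii)] $l$ is a generating functional.
\item[(iii)] There are $\beta\in\mathbb R^d$, a real symmetric positive semi-definite $d\times d$ matrix $Q$ and a L\'evy measure $\nu$ such that
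\begin{equation}
l(a)=\sum_i\beta_i\,\partial_ia+\frac12\sum_{i,i'}Q_{ii'}\,\partial_i\partial_{i'}a+\nu(a^\circ), \label{hunt}
\end{equation}
where for $b\in\fa^2$
\begin{multline}
\nu(b)=\int_Tb(t)\,\nu_1(\mathrm dt)\\
+\sum_{w\ne1}\lim_{M\to\infty}\sum_{m,m'}\Big(1-\frac{|m|_w}M\Big)_+\Big(1-\frac{|m'|_w}M\Big)_+\int_T\pi_{w,t}(b)_{mm'}\,\nu_w^{mm'}(\mathrm dt). \label{fejer}
\end{multline}
\end{enumerate}
The triple $(\beta,Q,\nu)$ is uniquely determined by $l$, and every triple occurs. In particular the limits in \textup{(\ref{fejer})} exist for every L\'evy measure, and $\nu(a^*b)=\nu[a,b]$ for all $a,b\in\fa$.
\end{theorem}

\begin{proof}
The equivalence of (i) and (ii) is the Schoenberg correspondence for $*$-bialgebras \cite{Sch}. By Theorem~\ref{T1} and Lemma~\ref{L3}, it remains to identify the Gaussian functionals and the pairs $(j,\xi)$.

A Gaussian functional vanishes on $I_n\subseteq\fa^3$. It is therefore a functional on $\mathbb C[T]$ that annihilates the constants and the functions vanishing to third order at $e$. So it has the form of the first two terms of (\ref{hunt}), with unique $\beta$ and symmetric $Q$. Such a functional is Hermitian exactly when $\beta$ and $Q$ are real. Its value on $a^*a$, $a\in\fa$, is $\sum Q_{ii'}\overline{\partial_ia}\,\partial_{i'}a$, so positivity means $Q\ge0$. This recovers the result of \cite{FFS} quoted above.

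Next we describe the layers, following \cite[\S3]{NT}. Let $J_r$ be the closure of $I_r$ in the enveloping $C^*$-algebra of $A$. For $1\le r\le n$ the layer $\K_r$ is a non-degenerate module over $J_r/J_{r-1}$, and this module determines the action of $A$. The irreducible representations of $J_r/J_{r-1}$ come from those of $A$ that annihilate $x_1,\dots,x_{r-1}$ but not $x_r$. The weights $w\rho$ are distinct and have multiplicity one. Hence (S1) and (S2) show that there are no such representations unless $\wt u_r=w\rho$ for some $w\ne1$, and that in this case they are the $\pi_{w,t}$, $t\in T$.

In the latter case $\pi_{w,t}(x_r)$ is compact, so these representations embed $J_r/J_{r-1}$ in $\mathcal K(\HH_w)\otimes C(T)$. The irreducible representations of the larger algebra remain irreducible and inequivalent on the image. The Stone--Weierstrass theorem for postliminal algebras \cite[\S11.1]{Di} gives
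\begin{equation}
J_r/J_{r-1}\cong\mathcal K(\HH_w)\otimes C(T). \label{subq}
\end{equation}
It follows that $\K_r=\HH_w\otimes\mathrm L_w$, where $\mathrm L_w$ carries a spectral measure $\tau_w$ on $T$, and that $j(a)$ is the matrix with entries $\int\pi_{w,t}(a)_{mm'}\tau_w(\mathrm dt)$. The layer $\K_{n+1}$ carries a representation of $\mathbb C[T]$, given by a spectral measure $\tau_1$ with $\tau_1\{e\}=0$.

By (S2), $N$ acts on $e_m\otimes\mathrm L_w$ as the scalar $2|m|_w\ln(1/q)$, and each bounded interval contains this scalar for only finitely many $m$. A generalized vector of this layer is therefore an arbitrary family $(\xi_m)$ in $\mathrm L_w$. To $\xi\in\K^-$ we attach the measures
\begin{equation}
\nu_w^{mm'}(B)=\ip{\xi_m}{\tau_w(B)\xi_{m'}},\qquad \nu_1(B)=\lim_{M\to\infty}\|\tau_1(B)\eta^M\|^2, \label{nuxi}
\end{equation}
where $\eta$ is the component of $\xi$ in the layer $n+1$. Matrix multiplication gives $\nu[a,a]=\|j(a)\xi\|^2\in[0,\infty]$ for $a\in\fa$. So $\xi$ has finite energy exactly when (\ref{levy}) holds. In that case (\ref{lform}) becomes $l_\xi(a^*b)=\nu[a,b]$. After rescaling $M$, formula (\ref{lxi}) becomes $l_\xi(a)=\nu(a^\circ)$; for $w=1$ we use dominated convergence. This proves (ii) $\Rightarrow$ (iii).

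Conversely, let $\nu$ be a L\'evy measure. For $w\ne1$ let $\mathrm L_w$ be the separated completion of the algebraic direct sum $\bigoplus_mC(T)$ under the form
\begin{equation*}
\ip fg=\sum_{m,m'}\int\overline{f_m}\,g_{m'}\,\mathrm d\nu_w^{mm'}.
\end{equation*}
Let $C(T)$ act by multiplication, and let $\xi_m$ be the function $1$ in the $m$th summand. For $w=1$ take $L^2(T,\nu_1)$ and $\eta=1$. This is a generalized vector because $\int y_{n+1}(t)\,\nu_1(\mathrm dt)<\infty$. Then (\ref{nuxi}) holds. Hence every triple defines a generating functional, and (iii) $\Rightarrow$ (ii).

It remains to see that $l$ determines $\nu$. By (\ref{subq}), for $w\ne1$ and $f\in C(T)$ the number $\int f\,\mathrm d\nu_w^{mm'}$ is the limit of $\ip{\zeta^M}{j(b)\zeta^M}$. Here $\zeta$ is the component of $\xi$ in the corresponding layer, and $b\in J_r$ is a fixed lift of $|e_m\rangle\langle e_{m'}|\otimes f$. The same formula holds for $w=1$ and $f\ge0$, with $b$ a lift of $f$. These limits depend only on the equivalence class of $(j|_{\K_\xi},\xi)$, which is determined by $l$ according to Theorem~\ref{T1}.
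\end{proof}

Let $T_w$ be the subtorus on which $t^{\omega_i}=1$ for all $i$ such that $s_i$ does not occur in the reduced word of $w$. A cocycle is \emph{inner} if it has the form (\ref{inner}) with $\xi\in\K$.

\begin{corollary}\label{C1}
In a representation of $\mathbb C[G_q]$ with $\K_0=0$, every cocycle is a pointwise limit of inner ones. The representation $\pi_{w,t}$ has a cocycle that is not inner if and only if $t\in T_w$.
\end{corollary}

In fact, the first assertion is Lemma~\ref{L2}. If $t\notin T_w$, choose $i$ absent from the word of $w$ with $t^{\omega_i}\ne1$. Then $\pi_{w,t}(z_i)$ is the scalar $t^{\omega_i}$, and $k_\xi(z_i)=(t^{\omega_i}-1)\xi$ forces $\xi\in\HH_w$. If $w=1$ and $t=e$, the $\partial_i$ are cocycles that are not inner.

If $w\ne1$ and $t\in T_w$, write $t^{-1}=t_1\cdots t_\ell$ with $t_s$ in the circle $T_{s_{i_s}}$. Approximate eigenvectors of the shift, supported far from the origin, give vector states of $\pi_{i_s}$ converging to the character $t_s$. Their tensor products are unit vectors $\zeta$ with $\pi_{w,t}(a)\zeta\to0$ for $a\in\fa$. The cocycles form a Banach space under the norm $\sum_{a\in F}\|k(a)\|$. The bounded injective map $\zeta\mapsto k_\zeta$ from $\HH_w$ into this space is not bounded below, so it is not onto.

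\section{Infinitely divisible states and convolution semigroups}

A state on $A$ is \emph{infinitely divisible} if it is an $m$th convolution power of a state for every $m$. The Fourier coefficients of a state $\psi$ are the contractions $\hat\psi$ of the modules $V$ defined by $\ip u{\hat\psi v}=\psi(c_{u,v})$. They turn convolution into the operator product. With pointwise convergence the states form a compact metrizable monoid.

The next proof follows the classical scheme \cite{Pa}, \cite{He}. The additional point is that the limit group at time zero is a Lie group. We derive this from the fact that $A$ is left Noetherian \cite[I.8.18]{BG}.

\begin{theorem}\label{T3}
Every infinitely divisible state $\varphi$ on $\mathbb C[G_q]$ equals $\varphi_1$ for a continuous convolution semigroup of states $(\varphi_s)_{s\ge0}$, with $\varphi_0$ idempotent. The infinitely divisible states all of whose Fourier coefficients are invertible are exactly the $\exp_\star l$ with $l$ of the form \textup{(\ref{hunt})}.
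\end{theorem}

\begin{proof}
Choose states $\psi_m$ with $\psi_m^{\star m!}=\varphi$. Along a subsequence, $\psi_m^{\star sm!}$ converges to a state $f(s)$ for every rational $s>0$. Then $f(s+s')=f(s)\star f(s')$ and $f(1)=\varphi$. The set $C$ of limit points of $f(s)$ as $s\to0$ is a compact commutative divisible semigroup that commutes with all $f(s)$.

On a module $V$, any two of the operators $\hat f(s)$ are powers of a third, with exponents at least $\dim V$. So they have a common range $V'$ and a common kernel $V''$, and $V=V'\oplus V''$. On $V'$ we have $|\det\hat f(s)|=|\det\hat\varphi|^s\to1$. The elements of $C$ are therefore unitary on $V'$ and zero on $V''$. As a closed subsemigroup of a product of unitary groups, $C$ is a compact group. Its unit $\varphi_0$ satisfies $\varphi_0\star f(s)=f(s)$.

Enumerate the irreducible modules and let $U_p$ be the sum of the first $p$. Let $C_p\subseteq C$ be the subgroup acting trivially on $U_p'$, and let $\phi_p$ be the state obtained by averaging over $C_p$. The fixed vectors of $\hat\phi_p$ are those of $C_p$. Let $L_p$ be the left ideal generated by all $c_{u,v}-\ip uv$ with $v$ fixed by $C_p$, in all modules. These ideals increase, so they are constant from some $p$ on. For any state $\psi$, formula (\ref{unit}) gives
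\begin{equation*}
\sum_u\psi(b_u^*b_u)=2\operatorname{Re}\ip v{v-\hat\psi v},\qquad b_u=c_{u,v}-\ip uv,
\end{equation*}
and the right side vanishes exactly when $\hat\psi v=v$. Hence $\phi_p(b^*b)=0$ for $b\in L_p$. If $v\in V'$ for some module $V$, then $v$ is fixed by $C_{p'}$ for large $p'$. Its elements $b_u$ lie in $L_{p'}=L_p$, so $v$ is fixed by $C_p$. Thus $C_p$ is trivial and $C$ acts faithfully on $U_p'$. Being a divisible compact Abelian Lie group, $C$ is a torus.

Let $\Gamma\supseteq C$ be the closed Abelian subgroup of $GL(U_p')$ generated by the $\hat f(s)$. The induced homomorphism $\mathbb Q\to\Gamma/C$ is continuous by the definition of $C$. It extends to $\mathbb R$ and lifts to a one-parameter subgroup $e^{sX}$ of $\Gamma$. So there is a homomorphism $\kappa:\mathbb Q\to C$ such that the states $g(s)=f(s)\star\kappa(-s)$ act on $U_p'$ as $e^{sX}$.

The limit points of $g(s)$ at $0$ lie in $C$ and act trivially on $U_p'$. Therefore $g(s)\to\varphi_0$. In every module $\|\hat g(s+s')-\hat g(s)\|\le\|\hat g(s')-\hat\varphi_0\|$, so $g$ extends to a continuous semigroup on $[0,\infty)$ commuting with $C$. Take a continuous one-parameter subgroup $\kappa'$ of the torus $C$ with $\kappa'(1)=\kappa(1)$. Then $\varphi_s=g(s)\star\kappa'(s)$ is the required semigroup.

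If all $\hat\varphi$ are invertible, then all $V''$ vanish and $\varphi_0=\ve$. The matrix semigroups $\hat\varphi_s$ are then differentiable, so $\varphi_s=\exp_\star(sl)$ and Theorem~\ref{T2} applies. The converse is immediate.
\end{proof}

We close with a case in which the energy condition is a classical Dirichlet sum.

\begin{example}
Let $w=s_{i_1}\cdots s_{i_\ell}\ne1$ be a product of distinct simple reflections, for $G$ of any type. Let $\xi:\mathbb Z_+^\ell\to\mathbb C$, and let $\nu$ have the single non-zero component $\nu_w^{mm'}=\overline{\xi_m}\,\xi_{m'}\,\delta_e$. Then $\nu$ is a L\'evy measure if and only if
\begin{equation}
\sum_{s=1}^\ell\sum_m\Big(|\xi_{m+1_s}-\xi_m|^2+q_{i_s}^{2m_s}|\xi_m|^2\Big)<\infty, \label{dir}
\end{equation}
where $1_s$ is the $s$th coordinate vector.
\end{example}

Indeed, write $\alpha_s,\gamma_s$ for the generators acting in the $s$th factor. Condition (\ref{dir}) says that all $(\alpha_s-1)\xi$ and $\gamma_s\xi$ are square summable, and it implies the same for $(\alpha_s^*-1)\xi$. So under (\ref{dir}), $\xi$ defines a cocycle of $\bigotimes_s\mathbb C[SU_{q_{i_s}}(2)]$ and hence of $A$.

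Conversely, the simple roots involved are linearly independent, which gives $\pi_{w,e}(z_{i_s})=\alpha_s$. Applying (\ref{unit}) in each eigenspace of $N$, we obtain
\begin{equation*}
\sum_{u\ne v_{\omega}}\|\pi_{w,e}(c^{\omega}_u)\xi\|^2=\|\gamma_s\xi\|^2,\qquad\omega=\omega_{i_s}.
\end{equation*}
So finite energy implies (\ref{dir}).

For $\ell=1$ the condition only asks that the increments of $\xi$ be square summable. This is the free choice of one vector found in \cite{SS}, and the sequences $\xi_m=m^\theta$, $0<\theta<1/2$, show that the exponent in (\ref{growth}) cannot be lowered. For $\ell\ge2$ the second term also makes $\xi$ square summable on every face of the orthant. The value $k(z_{i_1}^*)=e_0$, for instance, is then impossible, since it would make $\xi$ tend to a non-zero limit along the first axis.

\end{document}
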